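# Boundaries of hyperbolic components of complex Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hausdorff dimension of the boundaries of hyperbolic components in the space of complex Hénon maps of degree $d\ge2$. We show that the boundary of the complex horseshoe locus has full Hausdorff dimension $2d$. The same holds for every component that emanates from a bounded hyperbolic component of polynomials of non disjoint-type.

The proof transfers large hyperbolic sets from the boundary of an attracting domain to the parameter space. The main difficulty is that one critical value of a polynomial becomes a Cantor set of critical values of the Hénon map. We move one of them to the hyperbolic set while keeping all the others in the attracting basin.

## 1. Introduction

Let $\mathcal P_d$ be the space of monic centered polynomials of degree $d\ge2$. The Hénon maps
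$$f_{q,b}(x,y)=(q(x)-by,\;x),\qquad (q,b)\in\mathcal P_d\times\mathbb C^*,$$
form a family of real dimension $2d$. Let $K^\pm$ be the sets of points with bounded forward or backward orbit. The map is *hyperbolic* if $J=\partial K^+\cap\partial K^-$ is a hyperbolic set. A *hyperbolic component* is a component of the interior of the set of hyperbolic parameters.

If $q$ is a hyperbolic polynomial, then all parameters near $(q,0)$ with $b\ne0$ are hyperbolic [FS, HO]. So each hyperbolic component $\mathcal H\subset\mathcal P_d$ determines a hyperbolic component $\widehat{\mathcal H}$ of Hénon maps. The basic example is the shift locus $\mathcal S_d$, where all critical points escape. Then $\widehat{\mathcal S}_d$ is the *complex horseshoe locus*, and its maps are conjugate on $J$ to the full $d$-shift.

For real quadratic Hénon maps, the boundary of the horseshoe locus is a piecewise analytic curve [BS, AI]. The complex locus is at the opposite extreme.

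**Theorem 1.1.** *For every $d\ge2$, we have ${\rm H.dim}(\partial\widehat{\mathcal S}_d)=2d$.*

A bounded hyperbolic component of $\mathcal P_d$ is of *non disjoint-type* if its maps have fewer than $d-1$ attracting cycles in $\mathbb C$. Milnor [M2] conjectured that such components have fractal boundary, and Gao, Wang and Wang [GWW] proved that the boundary has full dimension. Our second result is the counterpart for Hénon maps.

**Theorem 1.2.** *If $\mathcal H\subset\mathcal P_d$ is a bounded hyperbolic component of non disjoint-type, then ${\rm H.dim}(\partial\widehat{\mathcal H})=2d$.*

For $d=2$, write $q=x^2+c$ and let $M$ be the Mandelbrot set. In this case there is a more precise statement.

**Theorem 1.3.** *For every open set $O\subset\mathbb C$ meeting $\partial M$,*
$$\lim_{b\to0}{\rm H.dim}\{c\in O;\ (c,b)\in\partial\widehat{\mathcal S}_2\}=2 .$$

**Remark 1.4.** All boundaries are taken in $\mathcal P_d\times\mathbb C^*$. We do not determine the dimension of a slice with fixed $b\neq 0$, and we do not treat components of disjoint-type.

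The three theorems follow from one transfer theorem. Let $1<s<2$. We call $p\in\partial\mathcal H$ *$s$-admissible* for $\mathcal H$ if the following hold.

- **(A1)** $J(p)$ contains exactly one critical point $\omega$. It is simple and preperiodic. The other critical orbits tend to attracting cycles or to $\infty$.
- **(A2)** $\omega$ lies on the boundary of a Fatou component $U_\omega$, which is iterated to a periodic component $U$. The boundary $\partial U$ contains a hyperbolic set $X$ of the first return map with ${\rm H.dim}(X)>s$.
- **(A3)** A polynomial $q$ near $p$ belongs to $\mathcal H$ whenever its critical point $\omega(q)$ lies in the continuation of $U_\omega$.

**Theorem 1.5** (Transfer to Hénon maps). *Let $p$ be $s$-admissible for $\mathcal H$. There are holomorphic coordinates $(t,t')\in\mathbb C\times\mathbb C^{d-2}$ on $\mathcal P_d$, centered at $p$, with the following property. For every $r>0$ and all sufficiently small $(t',b)$ with $b\ne0$,*
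$${\rm H.dim}\{t\in\mathbb D(0,r);\ (t,t',b)\in\partial\widehat{\mathcal H}\}\ge s .$$

We follow the strategy of [GWW]. Parabolic implosion gives a large hyperbolic set on the boundary of an attracting domain. The critical value is then moved to this set from inside the domain, so the limit parameters lie on the boundary of the given component.

For $b\ne0$, each backward itinerary has its own critical value. We follow one reference itinerary. The itineraries that leave it after $j$ steps give clusters of critical values, at a distance exponentially small in $j$. All clusters must stay in the Fatou set during the whole motion, or the path may leave $\widehat{\mathcal H}$.

We choose the reference itinerary so that, for each $j$, the clusters lie on one side of the reference value. At the corresponding scale, we approach the Julia set through a round disk whose inner normal points to that side. Such detours are needed only once in about $\log(1/|b|)$ steps, so they cost no dimension as $b\to0$.

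**Structure of the paper.** Section 2 concerns polynomials. In Section 3 we perturb orbit segments and define the critical values of a Hénon map. Section 4 gives a criterion for hyperbolicity. In Section 5 we construct paths in $\widehat{\mathcal H}$ that land on its boundary. The theorems are proved in Section 6.

**Notes and references.** The analogue of Theorem 1.3 at $b=0$ is Shishikura's theorem [Sh]. Capture components of polynomials are treated in [CWY].

Dujardin [D1] raised the problem of showing that the bifurcation locus of Hénon maps has maximal dimension. Work announced by Avila, Lyubich and Zhang, combined with [DL, D2], gives interior points of that locus. This does not control the boundary of a given hyperbolic component, which is nowhere dense. We know of no earlier result giving full dimension for such a boundary.

The estimate in Section 4 is a form of the binding argument of Benedicks and Carleson [BC]. Arai [Ar] also proves hyperbolicity of Hénon maps by excluding bounded tangent orbits.

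## 2. Hyperbolic sets on the boundary of an attracting domain

### 2.1. Admissible polynomials

**Proposition 2.1.** *Let $1<s<2$. The $s$-admissible polynomials for $\mathcal S_2$ are dense in $\partial M$. Each $\mathcal S_d$, and each bounded component of non disjoint-type, has an $s$-admissible polynomial.*

*Proof.* By [Sh, Corollary 3 and its proof], the strictly preperiodic parameters having a hyperbolic set of dimension greater than $s$ are dense in $\partial M$. Take $U=U_\omega$ to be the basin of infinity.

For $d\ge3$, start from such a parameter and consider $x^2+c+\eta x^d$ with $\eta$ small. The $d-2$ new critical points escape. The preperiodic relation persists for some $c=c(\eta)$, and the hyperbolic set persists with nearly the same dimension. Since $\mathcal S_d$ is connected [BDK], a monic centered conjugate is $s$-admissible.

For bounded components, the proof of [GWW, Proposition 15.2] gives boundary maps having a hyperbolic set of dimension greater than $s$ on the boundary of each immediate basin. These sets persist on the basin boundaries. By [GWW, Theorem 1.7], a nearby boundary map sends one simple critical point to a periodic point of such a set and has all other critical points in attracting basins. This gives (A1) and (A2). Property (A3) is [GWW, Proposition 12.8]. ∎

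From now on $p$ is a fixed $s$-admissible polynomial. Let $v=p(\omega)$, let $P$ be the closure of the postcritical set, and let $h$ be the first return map to $U$.

Since $p$ is subhyperbolic, it uniformly expands an orbifold metric outside a small trapping neighborhood $W$ of the attracting cycles and $\infty$ [M1, §19]. We take $W\cap U$ to be a disk. Choose a compact neighborhood $\mathcal N$ of $J(p)$ with $p^{-1}(\mathcal N)\subset\mathcal N$, which meets $P\cup{\rm Crit}(p)$ only in $J(p)$.

The basin of infinity is completely invariant, and bounded Fatou components are Jordan domains [RY]. In both cases we have the following property.

**(∗)** If $x\in\partial U_1$ for a Fatou component $U_1$, then every point of $p(U_1)$ close to $p(x)$ has a preimage in $U_1$ close to $x$, uniformly in $x$.

### 2.2. Branches preserving an access

Choose $x_*\in X\setminus(P\cup\{\omega\})$ all of whose neighborhoods meet $X$ in dimension greater than $s$. Let $D$ be a disk centered at $x_*$ with $\overline{5D}\subset\mathcal N\setminus(P\cup\{\omega\})$. A *branch* is an inverse branch of an iterate of $p$ on $4D$. The diameter of its image is exponentially small in its order.

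Take $z_*\in U$ very close to $x_*$, and let $\Omega$ be the component of $U\cap D$ containing $z_*$. Let $\mathcal G$ be the set of branches $\varphi$ with
$$\varphi(4D)\subset\tfrac12D,\qquad\varphi(z_*)\in\Omega .$$
Such a branch maps $\Omega$ into $\Omega$, so $\mathcal G$ is a semigroup.

A *tangent disk* is a round disk $B\subset\Omega$ with a marked point $a_B\in\partial B\cap J(p)$. We denote its radius by $r_B$ and its inner unit normal at $a_B$ by $\nu_B$. The largest disk $B_0\subset U$ centered at $z_*$ is a tangent disk, and it lies in $\frac14D$.

**Lemma 2.2.** *(1) Let $z\in U\cap D$ and $\eta>0$. For every $z'\in U$ close enough to $\partial U$, there is a branch $\chi$ with $\chi(4D)\subset\mathbb D(z',\eta)$ such that $\chi(z)$ is joined to $z'$ in $U\cap\mathbb D(z',\eta)$.*

*(2) Only finitely many components of $U\cap D$ meet $\frac14D$.*

*Proof.* The set $A=(U\setminus W)\cap h^{-1}(W)$ is relatively compact in $U$. So all points of $A$ and of $h^{-1}(z)\cap U$ are joined to $z$ in $U\setminus W$ by paths of bounded orbifold length.

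If $z'$ is close to $\partial U$, then $h^n(z')\in A$ for some large $n$. Lifting a path, we join $z'$ to a point of $h^{-n}(z)\cap U$ by a path of length $O(\theta^n)$, where $\theta<1$. This proves (1).

In the same way, each point of $h^{-i}(z)\cap U$ is joined to $h^{-(i-1)}(z)$ by a path of length $O(\theta^i)$. So $z'$ is joined in $U$ to the finite set $h^{-k}(z)$ by a path of length $O(\theta^k)$, for any $k\le n$. Fix $k$ large. The points $z'$ not covered by this argument form a relatively compact subset of $U$, and (2) follows. ∎

**Proposition 2.3.** *There are $\varphi_1,\dots,\varphi_N\in\mathcal G$, of the same order and with disjoint images, such that*
$$\sum_i\min_{\overline{2D}}|\varphi_i'|^s\ge4 .$$

*Proof.* By hyperbolicity and (∗), there is $r>0$ with the following property. For $x\in X$, the inverse branch $\chi$ of $h^n$ sending $h^n(x)$ to $x$ is defined on $\mathbb D(h^n(x),4r)$, and it maps points of $U$ into $U$.

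Cover $X$ by finitely many disks $D_l$ of radius $r$ centered on $X$. By Lemma 2.2, fix branches $\chi_l$ with $\chi_l(4D)\subset D_l$ and $\chi_l(z_*)\in U$. For each $n$, the sets $\chi(D_l)$ cover $X\cap\frac18D$. By Koebe's theorem, ${\rm diam}\,\chi(D_l)\asymp|(\chi\chi_l)'(x_*)|$. Since $X\cap\frac18D$ has dimension greater than $s$,
$$\sum_{\chi,l}|(\chi\chi_l)'(x_*)|^s\to\infty\quad\text{as } n\to\infty,$$
where we keep only the pairs for which $\chi(D_l)$ meets $\frac18D$.

Sort these pairs according to $l$ and to the component $\Omega_1$ of $U\cap D$ containing $\chi\chi_l(z_*)$. By Lemma 2.2(2), there are boundedly many classes, so one class carries an arbitrarily large sum. Its branches are distinct and have the same order, so their images are disjoint.

Lemma 2.2(1), applied with $z'\in B_0$, gives a fixed branch with image in $\frac12D$ that maps $\Omega_1$ into $\Omega$. Composing with it proves the proposition. ∎

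### 2.3. Tangent disks in all directions

Let $a$ be the fixed point of $\varphi_1$.

**Proposition 2.4.** *For every unit vector $\nu$ and every $r>0$, there is a tangent disk $B\subset\mathbb D(a,r)$ with $|\nu_B-\nu|<r$.*

*Proof.* Let $L$ be a Koenigs coordinate of $\varphi_1$ on $4D$, with $L\varphi_1=\mu L$. For $u\in\mathcal G$ put $\tilde u=LuL^{-1}$. Let $A\subset\mathbb R/2\pi\mathbb Z$ be the closure of $\{\arg\tilde u'(0);\ u\in\mathcal G\}$.

Consider $u\varphi_1^nw$ along a sequence $n\to\infty$ with $\arg\mu^n\to0$. It shows that $A+A\subset A$, so $A$ is a closed subgroup.

Suppose that $A$ has finite order $k$. By the chain rule, $\tilde u'(\tilde w(0))^k>0$ for all $u,w\in\mathcal G$. So $(\tilde u')^k$ is real on the image under $L$ of the limit set of $\varphi_1,\dots,\varphi_N$. This set has dimension at least $s>1$, so $\tilde u'$ is constant.

Thus the $\varphi_i$ define an infinite linear conformal expanding repeller of an iterate of $p$. By [JX, Theorem 1.1], a polynomial with such a repeller is conjugate to a power map or, up to sign, to a Chebyshev map. This contradicts ${\rm H.dim}(J(p))>1$. Hence $A$ is the whole circle.

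Along the same sequence, the domains $\varphi_1^nu\varphi_1^n(B_0)\subset\Omega$ shrink to $a$. Each contains a tangent disk at the image of $a_{B_0}$. The argument of its normal tends to $\arg\tilde u'(0)$ plus a constant independent of $u$. ∎

### 2.4. Branches tending to the critical value

Choose $k$ such that $\alpha=p^k(v)$ is periodic and $p^{k+1}(U_\omega)=U$. Let $B_\alpha$ be a small disk about $\alpha$. Let $\vartheta:B_\alpha\to B_\alpha$ be the local inverse of an iterate of $h$ fixing $\alpha$, and let $\chi_v$ be the local inverse of $p^k$ sending $\alpha$ to $v$.

By Lemma 2.2, choose a branch $\psi$ with image very close to $\alpha$ and with $\psi(z_*)\in U$. Put $\psi_n=\chi_v\vartheta^n\psi$. These branches have continuations $\psi_n^q$ for $q$ in a fixed neighborhood of $p$.

**Lemma 2.5.** *If $q$ is close to $p$ and $q(\omega(q))=\psi_n^q(z_*)$ for some $n$, then $q\in\mathcal H$.*

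*Proof.* If $U$ is the basin of infinity, then $\omega(q)$ escapes and (A3) applies.

Otherwise $U$ is a Jordan domain, so a path in $U\cap B_\alpha$ joins $\psi(z_*)$ to $\vartheta\psi(z_*)$. This compact path remains in the Fatou set of $q$. Its successive pullbacks give a path in that Fatou set, contained in a small disk about $v$, from $\psi_0^q(z_*)$ to the critical value.

The preimage of this path near $\omega$ is connected and contains $\omega(q)$. By (∗), it contains a point of the continuation of $U_\omega$. So (A3) applies. ∎

## 3. Perturbation of orbit segments

Write $\lambda=(q,b)$ and $\varepsilon={\rm dist}(q,p)+|b|$. Orbits of $f_\lambda$ and their tangent vectors correspond to solutions of
$$x_{n+1}+bx_{n-1}=q(x_n),\tag{3.1}$$
$$\xi_{n+1}+b\xi_{n-1}=q'(x_n)\xi_n .\tag{3.2}$$
We call $(\xi_n)$ a *Jacobi field*. Fix $R$ such that $\mathbb D(0,R)$ contains $\mathcal N$ and all bounded solutions of (3.1), for $\varepsilon$ small.

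### 3.1. The reference past and the words

For $\gamma>0$, consider the convex set
$$\Sigma_\gamma=\{\sigma\in\mathbb C;\ {\rm Re}\,\sigma\ge\gamma,\ |\sigma|\le1/\gamma\}.$$

**Lemma 3.1.** *There are $\gamma>0$, unit vectors $\nu_j$, and a backward orbit $y_0=\omega,y_1,y_2,\dots$ of $p$ staying away from $v$, such that*
$$y'-y_j\in\nu_j\Sigma_{4\gamma}\quad\text{for all } y'\in p^{-1}(y_{j-1})\setminus\{y_j\}.$$

*Proof.* Take a small disk $D_v$ about $v$, not containing $\omega$, on which $p$ is injective. If $y_{j-1}\in J(p)\setminus D_v$, its $d$ preimages are uniformly separated.

Take two preimages at maximal distance. At most one lies in $D_v$. Let $y_j$ be one outside $D_v$, let $y''$ be the other, and let $\nu_j$ point from $y_j$ to $y''$. For any other preimage $y'$, the inequality $|y'-y''|\le|y_j-y''|$ gives
$${\rm Re}\big((y'-y_j)\bar\nu_j\big)\ge\frac{|y'-y_j|^2}{2|y''-y_j|}.$$
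The right side is bounded below. ∎

Fix a finite *alphabet* $\mathcal A\subset\mathcal G$, to be specified in Section 5. The constant $\gamma$ does not depend on it. Given a large integer $n_0$, a *word* is a branch
$$w=\psi_{n_0}u_1\cdots u_k,\qquad u_i\in\mathcal A,\ k\ge0 .$$
Let $\ell(w)$ be its order plus one. For $\zeta\in4D$, its *reference orbit* is $z_n=p^{n-1}(w(\zeta))$, $1\le n\le\ell(w)$, which ends at $\zeta$.

Choose $\rho_0>0$, independent of $n_0$, such that $\mathbb D(\omega,2\rho_0)$ avoids $P$, all reference orbits, and all $y_j$ with $j\ge1$. We use two standard facts.

- **(E1)** For each $\rho>0$ there is $L$ such that $|(p^L)'(z)|\ge4$ whenever $z,\dots,p^{L-1}(z)\in\mathcal N\setminus\mathbb D(\omega,\rho/2)$. Indeed, the points that stay in this set forever form a hyperbolic set.
- **(E2)** If $p^n(z)\in\mathbb D(\omega,\rho_0)$, then $|(p^n)'(z)|\ge\rho_0/R$. This is Cauchy's estimate for the inverse branch.

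**Order of constants.** We first fix $\mathcal A$ and a compact set $Q\subset\Omega$. Then we fix a small $\rho$ and put $V=\mathbb D(\omega,\rho)$. Finally we take $n_0$ large and $\varepsilon$ small. Unless stated otherwise, implied constants do not depend on $\rho$. The symbol $o(1)$ refers to $n_0\to\infty$ and $\varepsilon\to0$, uniformly over all words.

### 3.2. Boundary value problems

Call a bounded sequence $(a_n)$ *expanding* if $|a_m\cdots a_n|\ge C^{-1}\theta^{m-n}$ for all $m\le n$, where $\theta<1$.

**Lemma 3.2.** *Let $a_1,\dots,a_{\ell-1}$ be expanding, and let $|b|$ be small in terms of the expansion constants. Put*
$$e_1=a_1,\qquad e_n=a_n-b/e_{n-1},\qquad E=e_1\cdots e_{\ell-1}.$$
*Then $e_n=a_n+O(b)$, and $(e_n)$ is expanding. Every solution of $\xi_{n+1}+b\xi_{n-1}=a_n\xi_n$, $0<n<\ell$, satisfies*
$$\xi_n=\frac{\xi_\ell}{e_n\cdots e_{\ell-1}}+s_n\xi_0,\qquad|s_n|\le(C'|b|)^n,\qquad s_{\ell-1}=\frac{b^{\ell-1}}E,$$
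*where the $s_n$ depend only on $(a_n)$ and $b$.*

*Proof.* The $a_n$ are bounded away from zero, which gives the claims on $e_n$. By induction,
$$e_n\xi_n=\xi_{n+1}+\frac{b^n\xi_0}{e_1\cdots e_{n-1}}.$$
Solve these equations successively, starting from $n=\ell-1$. ∎

We call $E$ the *product* of the segment. For a solution of (3.1), it is computed with $a_n=q'(x_n)$.

**Lemma 3.3.** *There are $r_0,C_0>0$ with the following property. Let $z_1,\dots,z_\ell$ be a $p$-orbit in $\mathcal N$ whose first $\ell-1$ points avoid $\mathbb D(\omega,2\rho_0)$. Suppose that $\varepsilon\le r_0$, $|x_0|\le R$ and $|x_\ell-z_\ell|\le r_0$.*

*Then (3.1), for $0<n<\ell$, has a unique solution with these end values and with $|x_n-z_n|\le C_0r_0$. It is holomorphic in $(x_0,x_\ell,\lambda)$, and*
$$|x_n-z_n|\lesssim\varepsilon+\theta^{\ell-n}|x_\ell-z_\ell|,\qquad\partial_\lambda\log E=O(\ell).$$

*The difference of two such solutions with the same $\lambda$ solves the linear equation of Lemma 3.2, with the divided differences of $q$ as coefficients. The product of these coefficients and the products of the two solutions agree up to a factor*
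$$\exp O\big(|b||x_0-x_0'|+|x_\ell-x_\ell'|\big).\tag{3.3}$$

*Proof.* By (E1), the sequence $p'(z_n)$ is expanding. So the operator $(\xi_n)\mapsto(p'(z_n)\xi_n-\xi_{n+1})$, with $\xi_\ell=0$, has a uniformly bounded inverse in the sup norm. The contraction principle gives existence, uniqueness, holomorphic dependence and the bound $O(\varepsilon+|x_\ell-z_\ell|)$.

The assertion on differences follows by subtracting the two recurrences. By Lemma 3.2, the difference decays geometrically away from both ends, with an extra factor $b$ at the left end. This gives the refined bound on $|x_n-z_n|$. Summing the variations of $\log e_n$ gives (3.3) and the bound on $\partial_\lambda\log E$. ∎

The lemma extends to segments that are infinite on the left, by passing to the limit.

### 3.3. Critical values

For a word $w$, let $X_w(x,\zeta)$ be the value $x_1$ of the solution near the reference orbit with $x_0=x$ and $x_{\ell(w)}=\zeta$.

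Let $(x_n)$ be a bounded solution of (3.1) with $x_0\in V$. Inverse branches contract along $(y_j)$. So there is a constant $C_1$ such that one of the following holds:

- $|x_{-i}-y_i|\le C_1\rho$ for all $i\ge1$;
- this holds for all $i<j$, and $x_{-j}$ is within $C_1\rho$ of a point of $p^{-1}(y_{j-1})\setminus\{y_j\}$.

Accordingly, a *past* $\pi$ is either the symbol $\infty$, or a pair $(j,y)$ where $y$ is within $C_1\rho$ of $p^{-1}(y_{j-1})\setminus\{y_j\}$. Its *index* is $\infty$ or $j$.

For $x\in2V$, let $Y_\pi(x)$ be the value $x_{-1}$ of the solution near the reference past with $x_0=x$ and $x_{-j}=y$. If $j=1$, this means $Y_\pi=y$. If $\pi=\infty$, we use the left-infinite solution. Put
$$F^\pi_{w,\zeta}(x)=q(x)-bY_\pi(x)-X_w(x,\zeta).$$
This function vanishes exactly when the past and the future fit together at time $0$.

**Lemma 3.4.** *Let $F,G$ be holomorphic on $2V$, with $F'-p'=o(1)$ and $G'-p'=o(1)$. Then $F$ has a unique critical point, which lies in $V$. Its critical value $\kappa(F)$ satisfies*
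$$|F'(x)|^2\asymp|F(x)-\kappa(F)|\lesssim\rho^2\quad(x\in V).$$
*Moreover, $\kappa(G)-\kappa(F)$ lies in the closed convex hull of $(G-F)(V)$.*

*Proof.* The first assertions hold because $p''(\omega)\ne0$. For the last, the derivative of $\kappa((1-\tau)F+\tau G)$ with respect to $\tau\in[0,1]$ is the value of $G-F$ at the critical point. ∎

The lemma applies to $F^\pi_{w,\zeta}$. Define
$$\kappa^\pi_w(\zeta,\lambda)=\kappa(F^\pi_{w,\zeta}),\qquad\kappa_w=\kappa_w^\infty,\qquad E_w=-1/\partial_\zeta\kappa_w .$$
By Lemma 3.2, $E_w$ is the product of the forward segment starting at the critical point.

Let $E_j^-(\lambda)$ be the product over the times $-j<n<0$ of the left-infinite solution with $x_0=\omega$. Put
$$\delta_j=-b^j\nu_j/E_j^-,\qquad\delta_\infty=0 .$$
Then
$$|\delta_1|=|b|,\qquad|\delta_{j+1}|\lesssim|b||\delta_j|,\qquad\partial_q\log\delta_j=O(j).\tag{3.4}$$

**Lemma 3.5.** *If $\pi$ has finite index $j$, then $\kappa_w^\pi-\kappa_w\in\delta_j\Sigma_{3\gamma}$.*

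*Proof.* The solutions defining $Y_\pi(x)$ and $Y_\infty(x)$ agree at time $0$. At time $-j$ they differ by $y'-y_j+O(\rho)$, with $y'$ as in Lemma 3.1. Lemmas 3.2 and 3.3 give
$$F^\pi_{w,\zeta}-F^\infty_{w,\zeta}=-\frac{b^j}{E_j^-}\big(y'-y_j+O(\rho)\big).$$
For small $\rho$, this lies in the convex set $\delta_j\Sigma_{3\gamma}$. Apply Lemma 3.4. ∎

## 4. A criterion for hyperbolicity

Let $\mathcal K_\lambda$ be the maximal $f_\lambda$-invariant subset of $\mathcal N\times\mathcal N$. Its orbits stay within $o(1)$ of $J(p)$. A bounded orbit that leaves $\mathcal N$ is trapped near an attracting cycle, so it lies in the interior of $K^+$. Hence $J\subset\mathcal K_\lambda$.

Call $\lambda$ *safe* if, for every past $\pi$, of index $j$ say, there are a word $w$ and a point $\zeta\in Q$ with
$$\kappa_w^\pi(\zeta,\lambda)=0,\qquad|\delta_jE_w(\zeta,\lambda)|\le1 .$$

**Proposition 4.1.** *If $\lambda$ is safe, then no orbit in $\mathcal K_\lambda$ has a nonzero bounded Jacobi field.*

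*Proof.* Let $(\xi_n)$ be a bounded Jacobi field along $(x_n)$. Call $n$ a *visit* if $x_n\in V$. Let $S$ be the supremum of $|\xi_n|$ over all visits, with $S=0$ if there are none.

**Step 1. Estimates between visits.** By (E1), the coefficients $q'(x_n)$ are expanding between visits, with constants depending on $\rho$.

Consider a product $e_n\cdots e_{\ell-1}$ ending just before a visit. Split it into blocks of length $L$ and one final shorter block. By (E1) and (E2), its modulus is at least $\rho_0/2R$. Lemma 3.2 now gives
$$|\xi_n|\le C_2S\quad\text{for all } n,\tag{4.1}$$
with $C_2$ independent of $\rho$. Infinite gaps are handled by letting their ends tend to infinity. It suffices to prove $|\xi_0|\lesssim\rho S$ whenever $0$ is a visit.

**Step 2. Separation from a critical orbit.** The orbit determines a past $\pi$, of index $j$, with $x_{-1}=Y_\pi(x_0)$. Take $w$ and $\zeta$ from the definition of safety. Let $(z_n)$ be the reference orbit, and put $F=F^\pi_{w,\zeta}$.

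Fix $r_1<{\rm dist}(Q,J(p))/2$, small compared with $r_0$ and independent of $\rho$. Let $m\geq1$ be the first time with $|x_m-z_m|>r_1$. We have $m\ge2$, because $x_1$ and $z_1$ are both close to $v$. We have $m\le\ell(w)$, because $\zeta\in Q$. Also $|x_m-z_m|\le r_0$.

Let $\hat X(x)$ be the value at time $1$ of the solution on $[0,m]$ with end values $x$ and $x_m$. Put
$$G=q-bY_\pi-\hat X .$$
By uniqueness, $G(x_0)=0$.

Let $E$ be the product of $x_1,\dots,x_{m-1}$. The solutions defining $\hat X(x)$ and $X_w(x,\zeta)$ agree at time $0$. At time $m$ they differ by $x_m-z_m+o(1)$. By Lemmas 3.2 and 3.3, the function $G-F$ equals $1+o(1)$ times a constant of modulus comparable to $1/|E|$.

Since $\kappa(F)=0$, Lemma 3.4 gives
$$|G'(x_0)|^2\asymp|\kappa(G)|\asymp1/|E|,\qquad1/|E|\lesssim\rho^2 .\tag{4.2}$$

**Step 3. The Jacobi equation at the visit.** Apply Lemma 3.2 on $[0,m]$ and on $[-j,0]$, and substitute in (3.2) at $n=0$. We obtain
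$$G'(x_0)\,\xi_0=\frac{\xi_m}E+\frac{b^j\xi_{-j}}{E^-},$$
where $E^-$ is the product of the past segment. The last term is absent if $j=\infty$.

By (3.3), safety and expansion along the reference orbit,
$$|b^j/E^-|\asymp|\delta_j|\le1/|E_w|\lesssim1/|E| .$$
Together with (4.1) and (4.2), this gives
$$|\xi_0|\lesssim|E|^{-1/2}S\lesssim\rho S .$$
For small $\rho$, we conclude that $S=0$. Then $\xi=0$ by (4.1). ∎

We use the following theorem of Sacker and Sell [SS]. Suppose that a compact invariant set carries no nonzero bounded tangent orbit. Then its minimal subsets are hyperbolic. If they all have the same stable dimension, the whole set is hyperbolic.

**Corollary 4.2.** *Consider a path of safe parameters with $b\ne0$. If $\mathcal K_\lambda$ contains no attracting cycle at its starting point, then the path lies in one hyperbolic component.*

*Proof.* Since $|b|<1$, no minimal set is expanding. A contracting minimal set is an attracting cycle. So, at a safe parameter, $\mathcal K_\lambda$ is a hyperbolic set of saddle type exactly when it contains no attracting cycle.

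Saddle hyperbolicity of $\mathcal K_\lambda$ is an open condition, by upper semicontinuity. Containing an attracting cycle is also an open condition, since $\mathcal K_\lambda$ lies in the interior of $\mathcal N\times\mathcal N$. By connectedness, the first condition holds along the whole path. Finally, $J\subset\mathcal K_\lambda$. ∎

## 5. Perturbation on the boundary $\partial\widehat{\mathcal H}$

### 5.1. Parameter pieces

Let $v(q)$ be the continuation of the preperiodic point $v$, and put $\Theta(q)=q(\omega(q))-v(q)$. Transversality for preperiodic critical points gives $d\Theta(p)\ne0$ [vS, Le]. Choose coordinates $(t,t')$ with $\varkappa=\partial_t\Theta(p)\ne0$. For $d=2$, we take $t$ to be a translate of $c$.

Fix a small $(t',b)$ with $b\ne0$. On a fixed neighborhood of $p$, the functions $\kappa_w$ tend uniformly to $\Theta$ as $n_0\to\infty$ and $b\to0$. So the equation $\kappa_w(\zeta,\lambda)=0$ has a unique small solution $t=T_w(\zeta)$. It satisfies $T_w=o(1)$ and
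$$T_w'=\frac{1+o(1)}{\varkappa E_w}.\tag{5.1}$$

**Lemma 5.1.** *(1) On $3D$,*
$$\frac{T_w'(\zeta)}{T_w'(a)}=(1+o(1))\frac{w'(\zeta)}{w'(a)} .$$
*There is a constant $K$, depending only on $D$, such that $T_w/T_w'(a)$ is $K$-bi-Lipschitz on $\overline{2D}$, and $|\partial_\zeta\log E_w|\le K$ on $3D$.*

*(2) For every nonempty composition $u$ of letters, $T_{wu}=T_w\circ\Xi_{w,u}$ on $3D$, where $\Xi_{w,u}$ is holomorphic and $\Xi_{w,u}=u+o(1)$.*

*Proof.* (1) By (3.3), the holomorphic function $\partial_\zeta\log E_w$ is uniformly bounded. At $\lambda=(p,0)$ it equals $-w''/w'$. By the Schwarz lemma, it equals $-w''/w'+o(1)$ in general.

The variation of $\log E_w$ with $t\in T_w(3D)$ is $O(\ell\theta^\ell)=o(1)$, where $\ell=\ell(w)$. Now use (5.1) and Koebe's theorem for $w$, which is univalent on $4D$.

(2) Restrict the solution defining $X_{wu}(x,\zeta)$ to $[0,\ell(w)]$. Its end value is $u(\zeta)+O(\varepsilon)$. By Lemmas 3.2–3.4,
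$$\kappa_{wu}(\zeta,\lambda)-\kappa_w(u(\zeta),\lambda)=O(\varepsilon/|E_w|).$$
So, at $t=T_{wu}(\zeta)$, the function $\kappa_w(\cdot,\lambda)$ vanishes within $O(\varepsilon)$ of $u(\zeta)$. Holomorphy follows from the injectivity of $T_w$. ∎

Put $\Delta_{j,w}(\zeta)=\delta_jE_w(\zeta)$, evaluated at $t=T_w(\zeta)$, and abbreviate $\Delta_{j,w}=\Delta_{j,w}(a)$. If $j\le\ell(w)$, then $\delta_j$ is constant on $T_w(3D)$ up to a factor $1+o(1)$, by (3.4). Hence, for such $j$,
$$\frac{\Delta_{j,w}(\zeta)}{\Delta_{j,w}}=(1+o(1))\frac{w'(a)}{w'(\zeta)},\qquad|\Delta_{j,wu}|\le\Lambda_u|\Delta_{j,w}|\quad(u\in\mathcal A).\tag{5.2}$$
Here $\Lambda_u$ depends only on $u$ and $K$. We enlarge $K$ so that it also bounds the first ratio on $\overline{2D}$.

**Lemma 5.2.** *There is $\eta_*\in(0,1/2)$, depending only on $D$ and $\gamma$, with the following property. Suppose that $t=T_w(\zeta)$ with $\zeta\in D$, and that $|\Delta_{j,w}(\zeta)|\le\eta_*$. Then, for every past $\pi$ of index $j$, the function $\kappa_w^\pi(\cdot,\lambda)$ vanishes at a point*
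$$\zeta'\in\zeta+\Delta_{j,w}(\zeta)\,\Sigma_{2\gamma},$$
*and $|\delta_jE_w(\zeta')|\le1$.*

*Proof.* By Lemma 5.1,
$$\kappa_w(\zeta')=-\frac{\zeta'-\zeta}{E_w(\zeta)}\big(1+O(K|\zeta'-\zeta|)\big).$$
By Lemma 3.5, the holomorphic function $\kappa_w^\pi-\kappa_w$ takes its values in $\delta_j\Sigma_{3\gamma}$. Rouché's theorem gives a zero $\zeta'$ of $\kappa^\pi_w$ with $|\zeta'-\zeta|\le|\Delta_{j,w}(\zeta)|/\gamma$. Substituting it in the two formulas gives the result, if $\eta_*$ is small. ∎

### 5.2. Choice of the alphabet

The choices below depend only on $D$, $\gamma$, $K$ and the $\varphi_i$, so they are not circular.

By (5.2) and Koebe's theorem, there is $r_2>0$ such that
$$\Delta_{j,w}(\zeta)\,\Sigma_{2\gamma}\subset\nu\,|\Delta_{j,w}|\,\Sigma_\gamma\tag{5.3}$$
whenever $j\le\ell(w)$, $|\zeta-a|\le2r_2$, and the unit vector $\nu$ is within $r_2$ of $\Delta_{j,w}/|\Delta_{j,w}|$. By Proposition 2.4, choose a finite family $\mathcal B$ of tangent disks in $\mathbb D(a,r_2)$ whose normals are $r_2$-dense in the circle.

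In $\Omega$, choose paths $\Gamma_{\varphi_i}$ from $z_*$ to $\varphi_i(z_*)$, and paths $\Gamma_B^0$ from $z_*$ to $a_B+r_B\nu_B/2$. Call them the *coarse paths*. Let $\mu_0>0$ be their distance to $\mathbb C\setminus\Omega$.

Put $\Lambda=\max(2,\max_i\Lambda_{\varphi_i})$. Choose $\eta_0>0$ such that
$$K\Lambda\eta_0\le\min(\eta_*,\gamma\mu_0/4),\qquad\Lambda\eta_0\le\gamma^3r_B/2\quad(B\in\mathcal B),$$
and put $\eta_1=\min(\gamma\eta_0/16,\ r_2/2)$. Let $I_B=[a_B,\ a_B+r_B\nu_B/2]$.

**Lemma 5.3.** *Suppose that ${\rm dist}(\zeta,I_B)\le2\eta_1$, that $\eta_0\le\eta\le\Lambda\eta_0$, and that $\sigma\in\Sigma_\gamma$. Then $\zeta+\nu_B\eta\sigma$ lies in $B$, at distance at least $\gamma\eta_0/8$ from $\partial B$.*

*Proof.* First let $\zeta\in I_B$. Its distance $r$ to the center of $B$ lies in $[r_B/2,r_B]$. After the translation, the squared distance to the center is at most
$$r^2-2r\gamma\eta+\eta^2/\gamma^2\le r_B^2-r_B\gamma\eta/2 .$$
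So the distance to $\partial B$ is at least $\gamma\eta_0/4$. An error of $2\eta_1$ leaves $\gamma\eta_0/8$. ∎

For $B\in\mathcal B$, apply Lemma 2.2 at a point of $I_B$ close to $a_B$. It gives $g_B\in\mathcal G$ with $g_B(4D)\subset\mathbb D(a_B,\eta_1)$. It also gives a path $\Gamma_{g_B}\subset\Omega$ from $z_*$ to $g_B(z_*)$, which follows $\Gamma_B^0$ and then stays within $\eta_1$ of $I_B$.

We take
$$\mathcal A=\{\varphi_1,\dots,\varphi_N\}\cup\{g_B;\ B\in\mathcal B\}.$$
Let $Q\subset\Omega$ be a compact set containing:

- the $\mu_0/2$-neighborhood of the coarse paths;
- a neighborhood of each $\Gamma_{g_B}$;
- the points of each $B$ at distance at least $\gamma\eta_0/8$ from $\partial B$.

Now fix $\rho$, then $n_0$, and then take $(t',b)$ small.

### 5.3. A tree of safe parameters

We define a tree of *states* $(w,j)$. Its root is $(\psi_{n_0},1)$.

- If $|\Delta_{j,w}|<\eta_0$, the state is *free*. Its children are $(w\varphi_i,j)$ for $1\le i\le N$.
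- Otherwise, choose $B\in\mathcal B$ with $\nu_B$ within $r_2$ of $\Delta_{j,w}/|\Delta_{j,w}|$. The state is a *detour*, and its only child is $(wg_B,j+1)$.

Every state has $j\le\ell(w)$. By (3.4) and (5.2), we have $\Delta_{j,w}=O(b)$ at the root and immediately after each detour. A free step multiplies $|\Delta_{j,w}|$ by at most $\Lambda$. Two facts follow.

- **(T1)** At a detour, $\eta_0\le|\Delta_{j,w}|\le\Lambda\eta_0$.
- **(T2)** Each detour is preceded by at least $k(b)$ consecutive free steps, where $k(b)\to\infty$ as $b\to0$.

To an edge from $w$ to $wu$, attach the following path in the $t$-plane. Extend $\Gamma_u$ by the segment from $u(z_*)$ to $\Xi_{w,u}(z_*)$, which has length $o(1)$, and apply $T_w$. The resulting path joins $T_w(z_*)$ to $T_{wu}(z_*)$ inside $T_w(D)$.

**Proposition 5.4.** *All parameters on these paths are safe.*

*Proof.* Let $t=T_w(\zeta)$ lie on a path leaving the state $(w,j)$. Let $\pi$ be a past of index $i$.

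*Case 1: $i>j$.* Use the word $w$. If $i=\infty$, take $\zeta$ itself. Otherwise $\Delta_{i,w}(\zeta)=O(b)$ by (3.4). So Lemma 5.2 gives a zero $\zeta'=\zeta+o(1)$, which lies in $Q$.

*Case 2: $i=j$, and $\zeta$ is within $o(1)$ of a coarse path.* Use the word $w$ again. By Lemma 5.2,
$$|\zeta'-\zeta|\le K\Lambda\eta_0/\gamma\le\mu_0/4,$$
so $\zeta'\in Q$.

*Case 3: $i=j$, and Case 2 does not apply.* Then the state is a detour through some disk $B$, and ${\rm dist}(\zeta,I_B)\le2\eta_1$. By Lemma 5.2 and (5.3),
$$\zeta'\in\zeta+\nu_B|\Delta_{j,w}|\,\Sigma_\gamma .$$
By (T1) and Lemma 5.3, $\zeta'\in Q$.

*Case 4: $i<j$.* Some ancestor $(w_i,i)$ is a detour through a disk $B$. So $w=w_ig_Bu$, where $u$ may be empty. By Lemma 5.1(2), $t=T_{w_i}(\zeta_i)$ with
$$\zeta_i=g_Bu(\zeta)+o(1)\in\mathbb D(a_B,2\eta_1).$$
Apply the argument of Case 3 to the word $w_i$ and the point $\zeta_i$. ∎

### 5.4. The limit parameters

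Along an infinite branch of the tree, the sets $T_w(\overline D)$ are nested by Lemma 5.1(2). They shrink to a point by (5.1). Let $\mathcal E$ be the set of these limit points.

**Proposition 5.5.** *For every $t\in\mathcal E$, we have $(t,t',b)\in\partial\widehat{\mathcal H}$.*

*Proof.* As $(t',b)\to0$, the root parameter $T_{\psi_{n_0}}(z_*)$ tends to a polynomial $q_1$ with $q_1(\omega(q_1))=\psi_{n_0}^{q_1}(z_*)$. By Lemma 2.5, $q_1\in\mathcal H$. So the root parameter belongs to $\widehat{\mathcal H}$ when $(t',b)$ is small.

The attracting cycles of $q_1$ lie outside $\mathcal N$. Hence, at the root parameter, the orbits of $\mathcal K_\lambda$ stay near $J(q_1)$, where $q_1$ is expanding. So $\mathcal K_\lambda$ contains no attracting cycle.

By Proposition 5.4 and Corollary 4.2, all paths of the tree lie in $\widehat{\mathcal H}$. Thus $\mathcal E$ lies in the closure of $\widehat{\mathcal H}$.

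It remains to show that the limit maps are not hyperbolic. At $t=T_w(z_*)$, the function $F^\infty_{w,z_*}$ has a double zero $x_0$. The past and the future therefore fit together into a solution of (3.1) for $n<\ell(w)$.

The derivatives $\xi_n=\partial x_n/\partial x_0$ solve (3.2), also at $n=0$ because the zero is double. They are uniformly bounded, and $\xi_0=1$. Passing to a limit along the branch gives a bounded orbit with a nonzero bounded Jacobi field.

The forward coefficients of this orbit are expanding, so it does not lie in the interior of $K^+$. Since $|b|<1$, the set $K^-$ has empty interior. Hence the orbit lies in $J$, and $J$ is not hyperbolic. ∎

**Proposition 5.6.** *If $b$ is small enough, then ${\rm H.dim}(\mathcal E)\ge s$.*

*Proof.* Put $m_u=\min_{\overline{2D}}|u'|$ and $R_w=\min_{\overline{2D}}|T_w'|$. By Lemma 5.1(2) and Cauchy's estimate,
$$R_{wu}^s\ge\tfrac12m_u^sR_w^s .$$

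Define a probability measure on the branches of the tree. A free state passes to its $i$-th child the proportion
$$m_{\varphi_i}^s\Big/\sum_lm_{\varphi_l}^s\le m_{\varphi_i}^s/4$$
of its mass. A detour passes on its whole mass.

The ratio ${\rm mass}(w)/R_w^s$ is at least halved by a free step. It grows by a bounded factor at a detour. By (T2), it is bounded on the whole tree when $b$ is small.

The sets $\varphi_i(\overline D)$ are disjoint. So, by Lemma 5.1, the pieces $T_{w\varphi_i}(\overline D)$ are at mutual distance $\gtrsim R_w$.

Let $Z\subset\mathcal E$ have more than one point, and let $w$ be the last word common to its branches. Then ${\rm diam}(Z)\gtrsim R_w$, so ${\rm mass}(Z)\lesssim{\rm diam}(Z)^s$. The mass distribution principle gives the result. ∎

## 6. Proof of the main theorems

*Proof of Theorem 1.5.* Take $n_0$ so large that $\mathcal E\subset\mathbb D(0,r)$ for all small $(t',b)$. Then apply Propositions 5.5 and 5.6. ∎

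*Proof of Theorems 1.1 and 1.2.* Let $1<s<2$. Proposition 2.1 gives an $s$-admissible polynomial. By Theorem 1.5, the closed set $\partial\widehat{\mathcal H}$ has slices of dimension at least $s$ over an open set of parameters $(t',b)\in\mathbb C^{d-1}$. The slicing inequality for Hausdorff measures [Fe, 2.10.25] gives
$${\rm H.dim}(\partial\widehat{\mathcal H})\ge s+2(d-1).$$
Let $s\to2$. ∎

*Proof of Theorem 1.3.* For every $s\in(1,2)$, the set $O$ contains an $s$-admissible parameter, by Proposition 2.1. Theorem 1.5 shows that the lower limit as $b\to0$ is at least $s$. ∎
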